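\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{On the Space-Isotropic Foliations of FLRW Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cosmological space-time $-dt^2+g_t$ is \emph{space-isotropic} (SI) if each $g_t$ has constant sectional curvature $k(t)$. Certain spherically symmetric families of SI space-times are known not to be locally isometric to any FLRW space-time. We determine all the SI space-times, of dimension $n+1\geq 4$, which are locally FLRW. No symmetry, field equation or completeness is assumed, and the local isometries are not required to preserve the slices. When $k$ is not constant there is full rigidity: the space-time is locally FLRW if and only if $k(t)g_t$ is independent of $t$. In particular, a change in the sign of $k$ can never be produced by re-slicing a FLRW space-time along freely falling observers. When $k$ is constant this rigidity fails in exactly three explicit families, one of which is non-static. We also find which exceptions admit a complete slice, and show that those with compact slices are flat.
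\end{abstract}

\section{Introduction}

This paper concerns the gap between two notions of isotropy for a cosmological space-time
\begin{align}\label{metric}
V^{n+1}=I\times M^n,\qquad g=-dt^2+g_t,\qquad n\geq 3,
\end{align}
which were separated by Avalos in \cite{Avalos}. Such a space-time is \emph{space-isotropic} (SI) if each slice is intrinsically isotropic, that is, if $g_t$ has constant sectional curvature $k(t)$. It is \emph{space-time isotropic} (STI) if the rotations of the slices are induced by local isometries of $g$. The second notion leads to the Friedman-Lema\^itre-Robertson-Walker (FLRW) form $g_t=a^2(t)\gamma$ \cite[Chapter 12, Proposition 6]{ONeill}. The first one does not, as shown by the \emph{basic cosmological curvature change models} (BCCCM) of S\'anchez \cite{Sanchez},
\begin{align}\label{BCCCM}
g=-dt^2+dr^2+S^2_{k(t)}(r)\,g_{\mathbb{S}^{n-1}}.
\end{align}
Here $S_k$ solves $S''+kS=0$ with $S(0)=0$ and $S'(0)=1$, and the function $k(t)$ is arbitrary.

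A metric which is not written in FLRW form could still be a FLRW metric, described by observers who move with respect to the isotropic ones. The main result of \cite{Avalos} excludes this for (\ref{BCCCM}): a BCCCM is locally isometric to a FLRW space-time only when $k$ is constant. Garc\'ia-Moreno, Janssen, Jim\'enez Cano, Mars, S\'anchez and Vera \cite{GM} have since treated three families, obtained by letting $k$ depend on time in three classical charts of the FLRW metric. They determined their Killing fields and showed that these families also leave the FLRW class. In another direction, Mars and Vera \cite{MV} studied SI space-times with \emph{shear-free} co-moving observers, and characterised the FLRW ones among them by a condition on the expansion along a single curve.

These results cover a small part of the SI class. The metrics in \cite{Avalos,GM} are spherically symmetric and depend on at most two functions of time. By contrast, pulling back a metric of curvature $k(t)$ by any time-dependent local diffeomorphism gives an SI space-time, so the whole class involves arbitrary functions of $n+1$ variables. Moreover, the Weyl tensor, which is the obstruction used in \cite{Avalos}, cannot decide the general question, since there are conformally flat SI space-times with any prescribed $k(t)$ (see Remark \ref{WeylRemark}). Our purpose is to answer the question for the whole class. The first result is the following.

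\begin{theorem}\label{ThmA}
Let $(V^{n+1},g)$ be an SI space-time whose curvature function $k$ is not constant. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $(V,g)$ is locally isometric to a FLRW space-time;
\item[(ii)] $(V,g)$ is STI, that is, $g_t=a^2(t)\gamma$ for a fixed metric $\gamma$;
\item[(iii)] the tensor $k(t)g_t$ is independent of $t$.
\end{enumerate}
In particular, the curvature function of a locally FLRW SI space-time vanishes either identically or nowhere.
\end{theorem}

For (\ref{BCCCM}) one has $k(t)g_t(\partial_r,\partial_r)=k(t)$, so the theorem of \cite{Avalos} follows by inspection. One might expect (i) and (ii) to be equivalent for constant $k$ as well. This is false, and our second result lists all the exceptions. In it, $|dz|^2$ is the Euclidean metric of $\R^{n-1}$, and all local coordinate systems have the given function $t$ as their first coordinate.

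\begin{theorem}\label{ThmB}
An SI space-time is locally isometric to a FLRW space-time if and only if it belongs to one of the following four mutually exclusive classes.
\begin{enumerate}
\item It is STI.
\item There are a flat metric $\gamma$ on $M$ and a Codazzi tensor $B\not\equiv0$ of $\gamma$, of rank at most one, such that
\begin{align}\label{class2}
g_t=\gamma(J_t\,\cdot,J_t\,\cdot),\qquad J_t=\Id+(t-t_0)B.
\end{align}
In this case $k=0$ and $g$ is flat.
\item Around each point,
\begin{align}\label{class3}
g=-dt^2+dx^2+h_{cx-st},
\end{align}
where $s>0$ and $c=\sqrt{1+s^2}$ are constants, and $h_r$ is a family of flat metrics such that $dr^2+h_r$ has constant curvature $\alpha\neq0$. In this case $k=c^2\alpha$, and $g$ is locally a static universe $-\R\times\mathbb{S}^3$ or $-\R\times\mathbb{H}^n$.
\item Around each point,
\begin{align}\label{class4}
g=-dt^2+y^2(t-x)\,dx^2+\frac{e^{2\ell t}}{f^2(t-x)}\,|dz|^2,\qquad y=\frac{f'}{\nu f},
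\end{align}
where $\nu\neq0$ and $\ell$ are constants, $f>0$ solves $f''=\ell f'+\nu^2f$, and $y$ is non-constant and greater than one. In this case $k=-\nu^2$, and $g$ is locally a FLRW metric with fibre of curvature $-\ell^2$ and scale factor obeying $\dot a=\ell\sqrt{1+a^2}-\nu a^2$.
\end{enumerate}
\end{theorem}

Classes 2 and 3 have a simple origin. Class 2 consists of the foliations of Minkowski space by parallel developable hypersurfaces. Class 3 is built from a family of parallel flat hypersurfaces of a space-form. These are horospheres if $n\geq4$, while for $n=3$ any flat surface of $\mathbb{S}^3$ or $\mathbb{H}^3$ can be used. Its slices are the Lorentzian counterparts of the constant angle hypersurfaces found by Manfio and Tojeiro in their classification of constant curvature hypersurfaces of $\mathbb{S}^n\times\R$ and $\mathbb{H}^n\times\R$ \cite{MT}. We have not found class 4 in the literature. Its simplest member is the spatially flat universe
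\begin{align}\label{example}
g=-d\tau^2+\tau^{-2}\big(d\rho^2+|dz|^2\big),\quad \tau>0,\qquad\text{with}\qquad t=\rho+\int_0^\tau\sqrt{1+v^2}\,dv.
\end{align}
Here $g(\nabla t,\nabla t)=-1$, and every level set of $t$ carries the metric $\tau^{-2}(d\tau^2+|dz|^2)$. Thus, one family of freely falling observers finds space to be Euclidean, while another finds it to be a complete hyperbolic space.

The observers $\partial_t$ in (\ref{example}) do not all survive for a common interval of time, so this example has the product form (\ref{metric}) only locally. Together with that product form, completeness removes most of the exceptions.

\begin{theorem}\label{ThmC}
Let $(V^{n+1},g)$ be a locally FLRW SI space-time with one complete slice $\{t=t_0\}$. Then either it is STI, or its universal cover is $I\times\R\times\R^{n-1}$ with one of the metrics
\begin{align}
g&=-dt^2+\big(1+(t-t_0)\kappa(x)\big)^2dx^2+|dz|^2, &&\kappa\not\equiv0,\label{cylinder}\\
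g&=-dt^2+dx^2+e^{2(\nu x+\lambda t)}|dz|^2, &&0<|\lambda|<|\nu|,\label{boosted}
\end{align}
where $\kappa$ is a smooth function and $\lambda,\nu$ are constants. If $M$ is compact, then (\ref{boosted}) does not occur. Hence an SI space-time with compact slices and $k\not\equiv0$ is locally FLRW if and only if it is STI.
\end{theorem}

The proofs compare the observers $\partial_t$ with the isotropic observers of a hypothetical FLRW structure. Wherever the two families differ and the space-time curvature is not isotropic in all directions, the Gauss equation forces their relative velocity to be a principal direction of the slices. This step is familiar from the Riemannian study of a single hypersurface \cite{MT,LMS}. A single hypersurface cannot give the rigidity we need, however: in that setting, rotational hypersurfaces of constant curvature exist for every warping function \cite{LMS}. The new point is that the equidistance of the slices produces an overdetermined system for the tilt and one principal curvature, which has no solutions with $k'\neq0$ (Proposition \ref{KeyProp}).

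Theorem \ref{ThmA} also has a physical reading. If freely falling observers find that their rest spaces have a constant curvature which changes sign in time, then the space-time is not FLRW, and no other choice of observers can make it so. Free fall is essential here, since de Sitter space has slicings by constant curvature spaces, with accelerated normal observers, along which the curvature does change sign \cite{Krasinski}.

The paper is organised as follows. Section \ref{Prelim} contains the definitions and the basic properties of the exceptional classes. Section \ref{Tilted} contains the local analysis, which is the core of the argument. In Section \ref{Rigidity} we show that different classes cannot be glued together, and prove the three theorems. The appendix verifies that the exceptional classes are indeed SI and locally FLRW.

\section{Preliminaries}\label{Prelim}

\subsection{Isotropic cosmological space-times}

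\begin{de}[SI and STI space-times]
A cosmological space-time is a smooth Lorentzian manifold of the form (\ref{metric}), with $I$ an open interval and $M$ connected. We write $U=\partial_t$ and $M_t=\{t\}\times M$. It is SI if each $(M_t,g_t)$ has constant sectional curvature $k(t)$. It is STI if, in addition, $g_t=a^2(t)\gamma$ for a positive function $a$ and a fixed metric $\gamma$.
\end{de}

These conditions are equivalent to the definitions in terms of isometries or Killing fields \cite[Sections 2 and 3]{Avalos}. Every point of an SI space-time has arbitrarily small neighbourhoods which are themselves SI space-times, so our results can be applied locally.

\begin{de}[locally FLRW space-times]
A FLRW space-time is a warped product $J\times_aM^n_\epsilon$ with metric $-d\tau^2+a^2(\tau)\gamma_\epsilon$, where $\gamma_\epsilon$ has constant curvature $\epsilon\in\R$. A \emph{FLRW chart} of $(V,g)$ is an isometry from an open set $\mathcal{W}\subset V$ onto an open subset of a FLRW space-time. We say that $(V,g)$ is locally FLRW if it is covered by such charts.
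\end{de}

No relation between $\tau$ and $t$ is imposed, and $a$ and $\epsilon$ may vary from chart to chart.

\subsection{Some geometric conventions}

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. We denote by $D$ and $\dv$ the connection and the divergence of the slices, and by $AX=\nabla_XU$ their shape operator. An endomorphism is called \emph{scalar} if it is a multiple of the identity, and $\Lambda^2A$ denotes the map $X\wedge Y\mapsto AX\wedge AY$. On an SI space-time we have $\nabla_UU=0$ and, for $X,Y,Z$ tangent to the slices,
\begin{align*}
\nabla_XY=D_XY+g(AX,Y)U,\qquad \partial_tg_t=2g_t(A\,\cdot,\cdot).
\end{align*}
The Gauss, Codazzi and Riccati equations read
\begin{align}
(R(X,Y)Z)^\top&=(k\,X\wedge Y+AX\wedge AY)Z,\label{Gauss}\\
R(X,Y)U&=(D_XA)Y-(D_YA)X,\label{Codazzi}\\
R(U,X)U&=(\nabla_UA+A^2)X.\label{Riccati}
\end{align}

\begin{remark}\label{WeylRemark}
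If $A$ is everywhere scalar, then (\ref{Gauss})--(\ref{Riccati}) express the curvature tensor as the Kulkarni-Nomizu product of $g$ with a symmetric tensor, so the Weyl tensor vanishes. This applies, for any function $k$, to the SI metric $-dt^2+4(1+k(t)|x|^2)^{-2}|dx|^2$ considered in \cite{GM}.
\end{remark}

On a FLRW space-time a dot denotes $d/d\tau$, and we set
\begin{align*}
u=\partial_\tau,\qquad H=\frac{\dot a}{a},\qquad \alpha=H^2+\frac{\epsilon}{a^2},\qquad \beta=\frac{\ddot a}{a},\qquad \delta=\alpha-\beta.
\end{align*}
These functions satisfy
\begin{align}\label{dots}
\dot H=\alpha-\delta-H^2,\qquad \dot\alpha=-2H\delta.
\end{align}
The warped product formulas \cite[Chapter 7, Propositions 35 and 42]{ONeill} give, for arbitrary vectors $X$ and $Y$,
\begin{align}
\nabla_Xu&=H\big(X+g(X,u)u\big),\label{nablau}\\
R(X,Y)&=\alpha\,X\wedge Y+\delta\big(g(X,u)\,u\wedge Y+g(Y,u)\,X\wedge u\big).\label{FLRWcurv}
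\end{align}
Under the Einstein equations, $\delta$ is a positive multiple of the sum of the energy density and the pressure.

\subsection{The exceptional families}

The next proposition is proved in the appendix.

\begin{prop}\label{Models}
The metrics (\ref{class2}), (\ref{class3}) and (\ref{class4}) are SI and locally FLRW, with the curvature functions and FLRW structures stated in Theorem \ref{ThmB}. Their shape operators are as follows.
\begin{enumerate}
\item[(a)] For (\ref{class2}), $A=BJ_t^{-1}$.
\item[(b)] For (\ref{class3}), $A\partial_x=0$ and $A=-s\Sigma$ on $\partial_x^\perp$, where $\Sigma=\frac12h_r^{-1}\partial_rh_r$ satisfies $\Lambda^2\Sigma=-\alpha\,\Id$. In particular, $A$ has rank $n-1$, and $\tr\Lambda^2A$ is a non-zero constant.
\item[(c)] For (\ref{class4}), $A$ has the eigenvalue $\lambda=\ell-\nu y$ with multiplicity $n-1$, and the simple eigenvalue $\mu=\lambda+\nu/y$, which never vanishes.
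\end{enumerate}
\end{prop}

It follows that the four classes of Theorem \ref{ThmB} are mutually exclusive. Indeed, $A$ is everywhere scalar in class 1. In class 2 it has rank at most one and is not identically zero. In class 3 it has rank $n-1$. In class 4 it is nowhere scalar, and it has rank $n$ off a hypersurface and rank one on it.

We shall recognise class 4 by means of a first order system. From now on, if $E$ is a unit vector field tangent to the slices, $E^\perp$ denotes its orthogonal complement within the slices, and $Y,Z$ denote sections of $E^\perp$.

\begin{lem}\label{Integration}
An SI metric has the form (\ref{class4}) near a point if and only if, near that point, there are constants $\nu\neq0$ and $\ell$, a unit field $E$ tangent to the slices and a function $y>1$ such that
\begin{align}\label{system}
\begin{split}
&k=-\nu^2,\qquad AE=\mu E,\qquad AY=\lambda Y,\qquad dy=\mu\,(y\,dt-E^\flat),\\
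&\nabla_UE=D_EE=0,\qquad D_YE=\nu Y,
\end{split}
\end{align}
where $\lambda=\ell-\nu y$ and $\mu=\lambda+\nu/y\neq0$.
\end{lem}

\begin{proof}
For (\ref{class4}) one takes $E=y^{-1}\partial_x$ and uses $y'=\nu+\ell y-\nu y^2=y\mu$.

Conversely, (\ref{system}) gives $dE^\flat=\mu\,dt\wedge E^\flat$ and $[U,E]=-\mu E$. Hence $E^\flat/y$ is closed and $[U,yE]=0$. Write $E^\flat=y\,dx$, and complete $(t,x)$ to a coordinate system by functions $z^i$ which are constant along $U$ and $E$. Then $U=\partial_t$, $yE=\partial_x$ and
\begin{align*}
g=-dt^2+y^2dx^2+h_{ij}dz^idz^j,\qquad \partial_th=2\lambda h,\qquad \partial_xh=2\nu y\,h.
\end{align*}
Since $dy=y\mu\,d(t-x)$, the function $y$ depends only on $t-x$ and is a non-constant solution of $y'=\nu+\ell y-\nu y^2$. Define $f>0$ by $f'/f=\nu y$. Then $f''=\ell f'+\nu^2f$ and $h=e^{2\ell t}f^{-2}h_0$, with $h_0$ independent of $t$ and $x$. By the Gauss equation inside a slice, the level sets of $x$ have curvature $k+\nu^2=0$. So $h_0$ is flat.
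\end{proof}

\section{Tilted foliations of FLRW space-times}\label{Tilted}

Throughout this section $(V,g)$ is a locally FLRW SI space-time. We consider the open set
\begin{align*}
\Omega=\{p\in V\::\:\Lambda^2A\text{ is not scalar at }p\}.
\end{align*}
Since $n\geq3$, the map $\Lambda^2A$ is scalar exactly when $A$ is scalar or has rank at most one.

Fix a FLRW chart $\mathcal{W}$, and orient $\tau$ so that $g(u,U)<0$. We decompose
\begin{align*}
u=cU+sE,\qquad s\geq0,\qquad c^2-s^2=1,
\end{align*}
where $E$ is a unit field tangent to the slices, defined where $s>0$. Then $U\tau=c$, $E\tau=-s$ and $Y\tau=0$. Where $s>0$, comparing (\ref{FLRWcurv}) with (\ref{Gauss}) and (\ref{Riccati}) gives
\begin{align}
AY\wedge AZ&=(\alpha-k)\,Y\wedge Z, & AE\wedge AY&=(\alpha-k+\delta s^2)\,E\wedge Y,\label{G2}\\
(\nabla_UA+A^2)Y&=(\alpha-\delta c^2)\,Y, & (\nabla_UA+A^2)E&=\beta E.\label{R2}
\end{align}
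Where $s=0$, the Gauss equation gives $\Lambda^2A=(\alpha-k)\Id$. Therefore
\begin{align}\label{Omega}
\Omega\cap\mathcal{W}=\{\delta s\neq0\}.
\end{align}
For the rest of the section we work on this set.

\begin{lem}\label{Algebraic}
One has $AE=\mu E$ for a smooth function $\mu$. The eigenvalues of $A$ on $E^\perp$ are non-zero. Where $\mu\neq0$ they all take the same value $\lambda$, and
\begin{align}\label{lambdamu}
\lambda^2=\alpha-k,\qquad \lambda(\mu-\lambda)=\delta s^2.
\end{align}
\end{lem}

\begin{proof}
By (\ref{G2}), $\Lambda^2A$ has exactly two eigenspaces, namely $\Lambda^2E^\perp$ and $E\wedge E^\perp$. Let $\{v_i\}$ be an orthonormal basis of eigenvectors of $A$. Each $v_i\wedge v_j$ is an eigenvector of $\Lambda^2A$, so the plane of $v_i$ and $v_j$ is either orthogonal to $E$ or contains $E$. We may assume $g(E,v_1)\neq0$. Then $E$ lies in the plane of $v_1,v_2$ and in the plane of $v_1,v_3$, so $E=\pm v_1$.

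The remaining eigenvalues satisfy $\lambda_i\lambda_j=\alpha-k$ for $i\neq j$, and $\mu\lambda_i=\alpha-k+\delta s^2$. If $\alpha=k$, the second relation makes every $\lambda_i$ non-zero, which contradicts the first. So $\alpha\neq k$, and all the claims follow.
\end{proof}

\begin{lem}\label{FirstOrder}
The following identities hold:
\begin{align}
&Uc=-Hs^2, && Ec=s(Hc-\mu), && Yc=0,\label{dc}\\
&\nabla_UE=0, && D_EE=0, && sD_YE=HY-cAY.\label{dE}
\end{align}
\end{lem}

\begin{proof}
We insert $u=cU+sE$ in (\ref{nablau}) and take $X=U,E,Y$ in turn. Using $AE=\mu E$, this gives
\begin{align*}
(Uc)U+(Us)E+s\nabla_UE&=-Hs^2U-HcsE,\\
(Ec+s\mu)U+(Es+c\mu)E+sD_EE&=HcsU+Hc^2E,\\
(Yc)U+(Ys)E+cAY+sD_YE&=HY.
\end{align*}
The vectors $\nabla_UE$, $D_EE$, $D_YE$ and $AY$ lie in $E^\perp$, so the identities follow by comparing components.
\end{proof}

It is convenient to use the vector fields
\begin{align*}
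L=-\frac1sE,\qquad N=U-cL.
\end{align*}
They satisfy $L\tau=Nt=1$ and $Lt=N\tau=0$. Thus $L$ annihilates functions of $t$, and $N$ annihilates functions of $\tau$. By (\ref{dc}),
\begin{align}\label{LNc}
Lc=\mu-Hc,\qquad Nc=H-c\mu.
\end{align}

We first treat the case in which $\mu$ vanishes.

\begin{prop}\label{Static}
If $\mu=0$ on an open set, then $a$ is locally constant there, and $g$ has the form (\ref{class3}) around each point of that set.
\end{prop}

\begin{proof}
From $AE=0$, $\nabla_UE=0$ and (\ref{R2}) we get $\beta=0$, so $\alpha=\delta\neq0$. The second equation in (\ref{G2}) then reads $k=\alpha c^2$. Applying $L$, and using (\ref{dots}) and (\ref{LNc}), we find $0=-4H\alpha c^2$. Hence $H=0$. Locally, $g$ is therefore the product of $-d\tau^2$ with a metric of constant curvature $\alpha$, and $c$ and $s$ are constant by (\ref{dc}).

The function $r=(t-c\tau)/s$ has gradient $sU+cE$, which is a unit vector orthogonal to $u$. So $r$ is a distance function on the fibre, and $g=-d\tau^2+dr^2+h_r$. Setting $x=s\tau+cr$, we have $r=cx-st$ and $-d\tau^2+dr^2=-dt^2+dx^2$, which gives (\ref{class3}).

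It remains to see that $h_r$ is flat. On $E^\perp$ we have $A=-s\Sigma$, where $\Sigma$ is the shape operator of the level sets of $r$ in the fibre. The first equation in (\ref{G2}) becomes $s^2\Lambda^2\Sigma=(\alpha-k)\Id=-\alpha s^2\,\Id$. By the Gauss equation in the fibre, these level sets are flat.
\end{proof}

The following is the main step of the paper.

\begin{prop}\label{KeyProp}
On the open set where $\mu\neq0$, one has $k'=0$.
\end{prop}

\begin{proof}
Recall that $\lambda\neq0$ and $\delta\neq0$. We introduce
\begin{align*}
Q=\lambda^2+\delta c^2,\qquad \zeta=\lambda c-H,\qquad F=\dot\delta/\delta-2H,
\end{align*}
so that (\ref{lambdamu}) gives $\lambda\mu=Q-\delta$ and $Q-\alpha=\delta c^2-k$. Differentiating $\lambda^2=\alpha-k$ yields
\begin{align}\label{LNlambda}
\lambda L\lambda=-H\delta,\qquad \lambda N\lambda=-\tfrac12k'.
\end{align}
On the other hand, (\ref{R2}) and $\nabla_UE=0$ give $U\lambda=\alpha-Q$. Combining this with $N=U-cL$ and (\ref{LNc}), we obtain
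\begin{align}\label{plane}
\lambda N\lambda=(\alpha-Q)\lambda+H\delta c,\qquad \lambda Nc=(\delta-Q)c+H\lambda.
\end{align}
The two expressions for $\lambda N\lambda$ show that
\begin{align}\label{kprime}
\tfrac12k'=(Q-\alpha)\lambda-H\delta c=\delta c\zeta-\lambda k.
\end{align}

Suppose that $k'\neq0$ on a non-empty open set $\mathcal{O}$. We shall differentiate (\ref{kprime}) once along $L$ and then along $N$.

\emph{Differentiation along $L$.} By (\ref{dots}), (\ref{LNc}) and (\ref{LNlambda}),
\begin{align}\label{Lzeta}
L\zeta=-\frac{H\delta c}{\lambda}+(Q-\delta-H\lambda c)-(\alpha-\delta-H^2)=-k-H\zeta+\frac{\delta c\zeta}{\lambda}.
\end{align}
If $\zeta$ vanished on an open subset of $\mathcal{O}$, so would $k$, which is impossible. Hence $\zeta\neq0$ on a dense subset of $\mathcal{O}$. Applying $L$ to (\ref{kprime}) and using (\ref{Lzeta}), we find
\begin{align*}
0=\dot\delta c\zeta+\delta(\mu-Hc)\zeta+\delta c\,L\zeta+\frac{kH\delta}{\lambda}
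=\frac{\delta\zeta}{\lambda}\Big(F\lambda c+\lambda\mu+\delta c^2-k\Big).
\end{align*}
Therefore, throughout $\mathcal{O}$,
\begin{align}\label{conic}
2Q+F\lambda c=\alpha+\delta.
\end{align}

\emph{Differentiation along $N$.} The functions $\alpha,\beta,\delta,H,F$ depend only on $\tau$, so they are constant along the integral curves of $N$. The left-hand side of (\ref{conic}) is a quadratic form in $(\lambda,c)$. Applying $\lambda N$ to it and using (\ref{plane}) gives
\begin{align*}
(4\lambda+Fc)(\alpha\lambda+H\delta c)+(4\delta c+F\lambda)(H\lambda+\delta c)-2Q(2Q+F\lambda c)=0.
\end{align*}
By (\ref{conic}), the last term equals $-2(\alpha+\delta)Q$. Dividing by $c^2$ and writing $m=\lambda/c$, we arrive at
\begin{align}\label{quadratic}
(FH+2\beta)\,m^2+\big(8H\delta+F(\alpha+\delta)\big)\,m+\delta(FH-2\beta)=0.
\end{align}
We now distinguish two cases.

Assume first that $Nm\neq0$ at some point of $\mathcal{O}$. Along the integral curve of $N$ through that point, $m$ takes infinitely many values while the coefficients of (\ref{quadratic}) stay fixed. So these coefficients vanish. The first and the last give $\beta=FH=0$, and hence $\alpha=\delta$. The middle one then gives $F=-4H$, so $H=F=0$. Now (\ref{conic}) reads $Q=\alpha$, and (\ref{kprime}) gives $k'=0$ at that point, a contradiction.

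Assume next that $Nm=0$ on $\mathcal{O}$. We write (\ref{conic}) as
\begin{align*}
\lambda^2\big(2+2\delta m^{-2}+Fm^{-1}\big)=\alpha+\delta.
\end{align*}
Both the bracket and the right-hand side are annihilated by $N$, whereas $N(\lambda^2)=-k'\neq0$. Hence both vanish on $\mathcal{O}$. From $\delta=-\alpha$ and (\ref{dots}) we get $\dot\delta=2H\delta$, that is, $F=0$. Then (\ref{conic}) gives $Q=0$, which means $\delta=-m^2$. Since $\beta=-2\delta$, equation (\ref{quadratic}) reduces to $8\delta m(H-m)=0$, so $\lambda=Hc$. Substituting in (\ref{kprime}), we find $\frac12k'=-\lambda(\alpha+\delta)=0$, again a contradiction.
\end{proof}

Once $k$ is known to be locally constant, the remaining equations can be integrated.

\begin{prop}\label{NonStatic}
Around each point where $\mu\neq0$, the system (\ref{system}) holds with $y=c/s$, so $g$ has the form (\ref{class4}). Moreover, $H=c\mu$ there.
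\end{prop}

\begin{proof}
Since $k'=0$, multiplying (\ref{kprime}) by $\lambda$ gives
\begin{align*}
\delta\,\zeta(\zeta+H)=k(\alpha-k).
\end{align*}
Along an integral curve of $N$, the continuous function $\zeta$ is thus a root of a fixed polynomial of degree two, so $N\zeta=0$. Also $N\lambda=0$ by (\ref{LNlambda}). It follows that $Nc=0$, which by (\ref{LNc}) means $H=c\mu$.

Let $y=c/s>1$ and $\nu=-\zeta/s$. Then $D_YE=\nu Y$ by (\ref{dE}), and $\nu=y(\mu-\lambda)$. By (\ref{lambdamu}), $\lambda\nu=\delta cs\neq0$. Hence (\ref{kprime}) becomes $\lambda k=\delta c\zeta=-\lambda\nu^2$. So $k=-\nu^2$, and $\nu$ is locally constant.

Next, $dy=-s^{-3}dc$. Together with (\ref{dc}) and $H=c\mu$, this gives $Uy=y\mu$, $Ey=-\mu$ and $Yy=0$, which is the equation for $dy$ in (\ref{system}).

Finally, (\ref{LNlambda}) gives $E\lambda=H\delta s/\lambda=\mu\nu$. Thus $\ell=\lambda+\nu y$ is annihilated by $E$. It is also annihilated by $N$ and by $E^\perp$, since $\lambda$ and $c$ are. So $\ell$ is locally constant, and Lemma \ref{Integration} applies.
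\end{proof}

\begin{cor}\label{LocalCor}
Around a point of $\Omega$, the metric has the form (\ref{class3}) if $\det A=0$ at that point, and the form (\ref{class4}) otherwise.
\end{cor}

\begin{proof}
By Lemma \ref{Algebraic}, $\det A=0$ exactly where $\mu=0$. Where $\mu\neq0$, Proposition \ref{NonStatic} gives
\begin{align*}
d\log|\mu|=-\nu(1+y^{-2})(y\,dt-E^\flat),\qquad |\nu|=\sqrt{-k},\qquad y=c/s.
\end{align*}
The right-hand side stays bounded on compact subsets of $\Omega\cap\mathcal{W}$. Hence $\mu$ cannot reach zero along a curve in $\Omega\cap\mathcal{W}$ which starts at a point where $\mu\neq0$. On each component of $\Omega\cap\mathcal{W}$, therefore, $\mu$ vanishes identically or nowhere. Propositions \ref{Static} and \ref{NonStatic} now give the claim.
\end{proof}

\section{Rigidity of locally FLRW SI space-times}\label{Rigidity}

\subsection{The classification}

We keep the assumptions of Section \ref{Tilted}. Let $V_3$ and $V_4$ be the open sets of points around which $g$ has the form (\ref{class3}) and (\ref{class4}), respectively. By Corollary \ref{LocalCor}, $\Omega\subset V_3\cup V_4$. Since all the data are merely smooth, we must still exclude transitions between different classes.

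\begin{lem}\label{Propagation}
If $\Omega\neq\emptyset$, then $V=V_3$ or $V=V_4$.
\end{lem}

\begin{proof}
Suppose first that $V_3$ has a component $\mathcal{C}$. On $\mathcal{C}$ we have $\det A=0$, and $\tr\Lambda^2A$ is a non-zero constant. Both properties persist on the closure of $\mathcal{C}$, where they force $A$ to be non-scalar and of rank at least two. So this closure lies in $\Omega$, and then in $V_3$ by Corollary \ref{LocalCor}. Thus $\mathcal{C}$ is open and closed, and $V=V_3$.

Suppose now that $V_3=\emptyset$, so that $\Omega\subset V_4$. On $V_4$ the data in (\ref{system}) are determined by the geometry. Indeed, $\mu$ and $\lambda$ are the simple and the multiple eigenvalue of $A$, and
\begin{align*}
y=\frac{\sqrt{-k}}{|\mu-\lambda|},\qquad \nu=y(\mu-\lambda),\qquad \ell=\lambda+\nu y,
\end{align*}
while $E$ is the unit $\mu$-eigenvector with $\dv E=(n-1)\nu$. In particular, $\nu$ and $\ell$ are constant on any component $\mathcal{C}$ of $V_4$.

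Let $p$ be the limit of a sequence in $\mathcal{C}$. Along the sequence $y=(\ell-\lambda)/\nu$ is bounded, so we may assume that $y\to y_0\geq1$. At $p$, the operator $A$ then has an eigenvalue $\lambda_0$ of multiplicity $n-1$ and the simple eigenvalue $\mu_0=\lambda_0+\nu/y_0$. If $\lambda_0\neq0$, then $p\in\Omega\subset V_4$.

If $\lambda_0=0$, then $\mu_0\neq0$. On a small connected neighbourhood $\mathcal{O}$ of $p$, the eigenvalue $\mu_0$ continues to a smooth simple eigenvalue $\mu\neq0$, with a smooth unit eigenvector $E$. Define $\lambda=(\tr A-\mu)/(n-1)$ on $\mathcal{O}$, and shrink $\mathcal{O}$ so that $\lambda\neq\mu$. On $\mathcal{O}\cap V_4$ these objects agree with the previous ones, up to the sign of $E$.

On $\mathcal{O}\cap\mathcal{C}$ we have $|E\lambda|=|\nu\mu|$, so $d\lambda\neq0$ at $p$. Shrinking $\mathcal{O}$ again, the set $\{\lambda\neq0\}$ is dense in $\mathcal{O}$. On this set $A$ is non-scalar and has rank at least two, so it is contained in $\Omega\subset V_4$.

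Now define on $\mathcal{O}$ the smooth functions $\nu=\dv E/(n-1)$, $y=\nu/(\mu-\lambda)$ and $\ell=\lambda+\nu y$. The equations (\ref{system}) and $d\nu=d\ell=0$ are invariant under $(E,\nu,y)\mapsto(-E,-\nu,-y)$. They therefore hold on a dense subset of $\mathcal{O}$, and by continuity on all of $\mathcal{O}$. For the same reason $|y|\geq1$. Since $dy\neq0$, in fact $|y|>1$, and after a change of sign $y>1$. By Lemma \ref{Integration}, $p\in V_4$.

Thus $\mathcal{C}$ is open and closed, and $V=V_4$.
\end{proof}

\begin{lem}\label{Untilted}
If $\Omega=\emptyset$, then $(V,g)$ belongs to class 1 or to class 2.
\end{lem}

\begin{proof}
By (\ref{Omega}), $\delta s=0$ in every FLRW chart. Equations (\ref{Gauss})--(\ref{Riccati}) and (\ref{FLRWcurv}) then show that $A$ is a Codazzi tensor on each slice, and that
\begin{align}\label{untiltedeq}
\Lambda^2A=(\alpha-k)\Id,\qquad \nabla_UA+A^2=\beta\,\Id.
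\end{align}
Write $A=\theta\,\Id+\sigma$ with $\sigma$ trace-free. The trace-free part of the second equation is
\begin{align*}
\nabla_U\sigma=-2\theta\sigma-\sigma^2+\tfrac1n\tr(\sigma^2)\,\Id.
\end{align*}
By uniqueness for ordinary differential equations, $\sigma$ vanishes identically or nowhere along each integral curve of $U$. Hence $\{\sigma\neq0\}=I\times O$ for an open set $O\subset M$. Over $M\setminus\overline{O}$ the Codazzi equation gives $D\theta=0$. If $O=\emptyset$, then $A=\theta(t)\Id$, and integrating $\partial_tg_t=2\theta g_t$ shows that $(V,g)$ is STI.

Assume that $O\neq\emptyset$. On $I\times O$ the operator $A$ has rank one, so $\alpha=k$. Evaluating the second equation of (\ref{untiltedeq}) on a unit section $X$ of $\ker A$ gives $\beta=g((\nabla_UA)X,X)=0$. Moreover $\delta=0$ on $I\times O$, because near a point where $\delta\neq0$ we would have $u=U$ and $A=H\,\Id$. Therefore $k=\alpha=\beta=0$ on $I\times O$, and so $k\equiv0$ on $I$.

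The function $\tr\Lambda^2A$ vanishes over $O$ and has zero spatial gradient over $M\setminus\overline O$. The union of these two sets is dense in the connected manifold $M$, so $\tr\Lambda^2A\equiv0$. Thus $A=0$ over $M\setminus O$. Consequently, $A$ has rank at most one and satisfies $\nabla_UA+A^2=0$ on all of $V$.

If $X$ is the lift of a vector field on $M$, then $\nabla_UX=AX$ and $\nabla_U\nabla_UX=0$. So $X(t)$ is the parallel transport of $(\Id+(t-t_0)B)X(t_0)$, where $B=A|_{M_{t_0}}$. This is (\ref{class2}) with $\gamma=g_{t_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
STI space-times are locally FLRW by definition, and so are the other three classes by Proposition \ref{Models}. We have already seen that the classes are mutually exclusive. The converse follows from Lemmas \ref{Propagation} and \ref{Untilted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
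In classes 2, 3 and 4 the function $k$ is locally constant, and hence constant. So (i) implies (ii), and the converse is clear. If (ii) holds and $\gamma$ has curvature $\epsilon$, then $k=\epsilon/a^2$ and $kg_t=\epsilon\gamma$, which gives (iii). If (iii) holds, then $k$ vanishes nowhere, since $k\not\equiv0$. Thus $g_t=\frac{k(t_0)}{k(t)}g_{t_0}$, which gives (ii). The last assertion holds because $k$ is either constant or of the form $\epsilon/a^2$.
\end{proof}

Applying Theorem \ref{ThmA} to small neighbourhoods, we obtain an obstruction at every point of a transition slice.

\begin{cor}\label{Transition}
Let $(V,g)$ be any SI space-time. Suppose that $k(t_0)=0$ and that $k$ does not vanish identically near $t_0$. Then no point of $M_{t_0}$ has a neighbourhood isometric to an open subset of a FLRW space-time.
\end{cor}

Being local, this also applies to the models of \cite{Sanchez,GM} in which the slices change their topology, and to any smoothing of them which keeps the SI structure. We can also reverse the point of view, and ask which FLRW space-times carry a second SI foliation.

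\begin{cor}\label{ScaleFactors}
Let $J\times_aM^n_\epsilon$ be a FLRW space-time on which $\delta$ vanishes nowhere. It has an open subset which is an SI space-time with $U\neq\pm\partial_\tau$ if and only if one of the following holds on some open subinterval of $J$:
\begin{enumerate}
\item[(a)] $a$ is constant, and either $\epsilon<0$ or $n=3$;
\item[(b)] $a$ is not constant and, after a rescaling $(a,\epsilon)\mapsto(Ca,C^2\epsilon)$, one has $\epsilon=-\ell^2$ and $\dot a=\ell\sqrt{1+a^2}-\nu a^2$ for some constants $\ell$ and $\nu\neq0$.
\end{enumerate}
In particular, the only case with $\epsilon>0$ is the four-dimensional Einstein static universe, and the only case with $\epsilon=0$ is $a\propto|\tau-\tau_0|^{-1}$.
\end{cor}

\begin{proof}
If $U\neq\pm\partial_\tau$ somewhere, then $\Omega\neq\emptyset$ by (\ref{Omega}). In the case of Proposition \ref{Static}, $a$ is locally constant and $\Lambda^2\Sigma=-\alpha\,\Id$. For $n\geq4$ this forces $\Sigma$ to be scalar and $\alpha<0$, so (a) holds.

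In the case of Proposition \ref{NonStatic}, equations (\ref{dc}) and $H=c\mu$ show that $as$ is locally constant. Rescaling so that $as=1$, we get $a^2=y^2-1$ and $\dot a=y\mu=\ell y-\nu a^2\neq0$. Then $\epsilon=a^2(\lambda^2-\nu^2)-\dot a^2=-\ell^2$, so (b) holds.

Conversely, in case (a) we have $\epsilon\neq0$, and we can build (\ref{class3}) from parallel horospheres or Clifford tori. In case (b) we set $y=\sqrt{1+a^2}$ and $dw=(a/y)\,d\tau$. Then $dy/dw=\nu+\ell y-\nu y^2$, and the change of variables (\ref{change}) of the appendix can be reversed.
\end{proof}

\subsection{Complete slices}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Passing to the universal cover, we may assume that $M$ is simply connected. We examine classes 2, 3 and 4 in turn.

\emph{Class 2.} Here $(M,g_{t_0})$ is Euclidean space, and we may take $\gamma=g_{t_0}$ and $B=A|_{M_{t_0}}$ in (\ref{class2}). Being a Codazzi tensor of rank at most one, $B$ is the shape operator of an isometric immersion $\R^n\to\R^{n+1}$. By the theorem of Hartman and Nirenberg \cite{HN}, every such immersion is a cylinder over a plane curve. Hence $B=\kappa(x)\,dx\otimes\partial_x$ in suitable Cartesian coordinates, which gives (\ref{cylinder}).

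\emph{Class 3.} Let $E$ be a unit field spanning $\ker A$, so that locally $E=\pm\partial_x$. Its integral curves are geodesics of the slices. The symmetric operator $\Theta=DE|_{E^\perp}=\pm c\Sigma$ satisfies
\begin{align*}
\Lambda^2\Theta=-k\,\Id,\qquad D_E\Theta+\Theta^2=-k\,\Id.
\end{align*}
On $M_{t_0}$ the integral curves of $E$ are complete. Along them, each eigenvalue of $\Theta$ solves $\vartheta'=-\vartheta^2-k$ on the whole real line. As $k\neq0$, this requires $k<0$ and $|\vartheta|\leq\sqrt{-k}$. Since the product of any two eigenvalues is $-k$, we conclude that $\Theta=\nu\,\Id$ on $M_{t_0}$, with $\nu^2=-k$.

The form $E^\flat$ is closed on $M_{t_0}$, and the flow of $E$ now gives $g_{t_0}=dx^2+e^{2\nu x}|dz|^2$ on $M=\R\times\R^{n-1}$. On this slice $A=\lambda\,\Id$ on $E^\perp$, where $\lambda^2=-\alpha s^2$, so that $0<\lambda^2<-\alpha c^2=\nu^2$. By (\ref{R2}) with $\delta=\alpha$, on $E^\perp$ we have $\nabla_UA+A^2=\lambda^2\,\Id$. Hence $A=\lambda\,\Id$ on $E^\perp$ for all $t$. Integrating $\partial_tg_t=2g_t(A\,\cdot,\cdot)$ and rescaling $z$ gives (\ref{boosted}).

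The condition $\dv E=(n-1)|\nu|$ fixes the sign of $E$, so this field descends to the original manifold. By the divergence theorem, that manifold cannot be compact.

\emph{Class 4.} We show that this class is excluded. As in the proof of Lemma \ref{Propagation}, the data in (\ref{system}) are defined on all of $V$. Along a complete integral curve of $E$ in $M_{t_0}$, the function $y>1$ is strictly monotone and solves $Ey=-\mu(y)$, where $\mu(y)=\ell-\nu(y-1/y)$. At each end of the curve, $y$ tends either to infinity or to a zero of $\mu$. But $\mu$ has only one positive zero, so $y$ is unbounded on $M_{t_0}$.

Along every integral curve of $U$, the positive function $\omega=1/y$ solves
\begin{align*}
\frac{d\omega}{dt}=\nu-\ell\omega-\nu\omega^2
\end{align*}
on the whole of $I$, and the initial values $\omega(t_0)$ can be taken arbitrarily small. The solution with $\omega(t_0)=0$ changes sign at $t_0$, since $\nu\neq0$. By continuous dependence, solutions with small initial value are negative somewhere in $I$. This is a contradiction.
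\end{proof}

\begin{remark}
The hypothesis $k\not\equiv0$ in the last assertion of Theorem \ref{ThmC} is needed. For periodic $\kappa$ and a short interval $I$, the metric (\ref{cylinder}) descends to $I\times\mathbb{T}^n$, where it is flat and SI but not STI.
\end{remark}

\appendix
\section{Appendix}

\subsection*{The FLRW form of the exceptional families}

\begin{proof}[Proof of Proposition \ref{Models}]
(a) Since $\gamma$ is flat and $B$ is a Codazzi tensor with $\Lambda^2B=0$, the pair $(\gamma,B)$ satisfies the Gauss and Codazzi equations for a space-like hypersurface of Minkowski space. So there is locally an isometric immersion $\iota$ with unit normal $\mathbf{n}$ and $d\mathbf{n}=d\iota\circ B$. The map $\iota+(t-t_0)\mathbf{n}$ pulls the Minkowski metric back to $-dt^2+\gamma(J_t\,\cdot,J_t\,\cdot)$. The shape operator of the slices is $BJ_t^{-1}$, which has rank at most one. By (\ref{Gauss}), $k=0$.

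(b) In the coordinates $\tau=ct-sx$ and $r=cx-st$, the metric (\ref{class3}) becomes $-d\tau^2+dr^2+h_r$. This is a FLRW metric with constant scale factor, and the formula for $A$ is immediate.

The metric $dr^2+h_r$, with $h_r$ flat, has constant curvature $\alpha$ if and only if $\Sigma$ is a Codazzi tensor of $h_r$ and
\begin{align*}
\Lambda^2\Sigma=-\alpha\,\Id,\qquad \partial_r\Sigma+\Sigma^2=-\alpha\,\Id.
\end{align*}
In a slice $dx^2+h_{cx-st}$, the level sets of $x$ are flat and have shape operator $c\Sigma$. This operator satisfies the same equations in the variable $x$, with $c^2\alpha$ in place of $\alpha$. Hence $k=c^2\alpha$. Also $\tr\Lambda^2A=-\binom{n-1}{2}\alpha s^2\neq0$. If $n\geq4$, the equation $\Lambda^2\Sigma=-\alpha\,\Id$ forces $\Sigma$ to be scalar, so $\alpha<0$.

(c) On a slice of (\ref{class4}) we can use $f$ as a coordinate, and then
\begin{align*}
g_t=f^{-2}\big(\nu^{-2}df^2+e^{2\ell t}|dz|^2\big).
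\end{align*}
This is a half-space metric of curvature $-\nu^2$. The equation for $f$ is equivalent to $y'=\nu+\ell y-\nu y^2$, and a non-constant solution of this autonomous equation has $y'\neq0$ everywhere. The eigenvalues of $A$ are $\partial_t\log y=\ell-\nu y+\nu/y\neq0$ and $\partial_t\log(e^{\ell t}/f)=\ell-\nu y$.

To obtain the FLRW form, put $w=t-x$ and define $a$, $\tau$ and $\rho$ by
\begin{align}\label{change}
a=\sqrt{y^2-1},\qquad d\tau=\frac ya\,dw,\qquad d\rho=dt-\frac{y^2}{a^2}\,dw.
\end{align}
Then
\begin{align*}
-d\tau^2+a^2d\rho^2=(y^2-1)\,dt^2-2y^2\,dt\,dw+y^2dw^2=-dt^2+y^2dx^2.
\end{align*}
Moreover, using $y'=\ell y-\nu a^2$,
\begin{align*}
d\log\frac{e^{\ell t}}{fa}=\ell\,dt-\nu y\,dw-\frac{yy'}{a^2}\,dw=\ell\,d\rho.
\end{align*}
After rescaling $z$, we therefore have
\begin{align*}
g=-d\tau^2+a^2(\tau)\big(d\rho^2+e^{2\ell\rho}|dz|^2\big),\qquad \dot a=y'=\ell\sqrt{1+a^2}-\nu a^2.
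\end{align*}
The metric in brackets has constant curvature $-\ell^2$. The choice $\ell=0$, $\nu=1$ and $f=\sinh w$ gives $\tau=\sinh w$ and $a=1/\tau$, which is the example (\ref{example}).
\end{proof}

\end{document}
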